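\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbf E}
\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\s}{\mathfrak s}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Weak uniqueness for stochastic equations with state-dependent delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove weak existence and uniqueness in law for uniformly elliptic stochastic differential equations whose diffusion coefficient depends on finitely many delayed values of the solution, the delays being themselves functions of the solution. The delays may vanish and may be nested. The delays and the coefficient need only be H\"older continuous, with any positive exponent. The proof is a perturbation argument around a Gaussian process, and it also applies to stochastic Volterra and heat equations. We show that H\"older continuity cannot be relaxed to uniform continuity, even for a scalar equation with one deterministic delay.
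\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the $d$-dimensional stochastic delay equation
\begin{equation}\label{sdde}
dX_t=b(t,X)\,dt+\sigma(t,X_t,X_{t-\tau_1},\dots,X_{t-\tau_k})\,dW_t,\quad t\in[0,T],\qquad X=\varphi\ \text{ on }[-r,0].
\end{equation}
The delays are \emph{state-dependent}: each $\tau_j\in[0,r]$ is a function of $t$, of $X_t$, and of the delayed values that precede it in the list. Such delays occur in population dynamics, control and electrodynamics; see the survey \cite{HKWW}. Stochastic versions have been considered in finance \cite{KW} and in numerical analysis \cite{Akh}.

The basic difficulty is that the functional $X\mapsto X_{t-\tau(X_t)}$ is only as regular as the path $X$, however smooth $\tau$ may be. Without noise, uniqueness can fail for continuous initial data \cite{Win}. It is restored by working with Lipschitz paths \cite{HKWW}, or by structural conditions on the delay \cite{Rez}. With noise the paths are never Lipschitz, and the theory based on Lipschitz or monotonicity conditions \cite{Moh,RS} does not apply. Kulik and Scheutzow \cite{KS} proved weak uniqueness for nondegenerate diffusion coefficients that are H\"older continuous of order greater than $1/2$ for the supremum norm. This does not cover \eqref{sdde} either, because on paths of Brownian regularity the functional above is only H\"older continuous of order less than $1/2$.

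If the delays are bounded away from zero, one can proceed by steps and apply the theorem of Stroock and Varadhan \cite{SV} on each step. If they can vanish, uniqueness has to our knowledge remained open, even for an equation as simple as
\[
dX_t=\big(2+\sin X_{t-\tau(X_t)}\big)\,dW_t,\qquad \tau(x)=\frac{x^2}{1+x^2},\qquad \varphi=0 .
\]

We settle this question in the uniformly elliptic case. Theorem \ref{thm:sdde} states that \eqref{sdde} is weakly well posed when $b$ is bounded and measurable and $\sigma\sigma^\top$, the delays and $\varphi$ are H\"older continuous of any positive order. Theorem \ref{thm:counter} shows that H\"older continuity of $\sigma\sigma^\top$ cannot be replaced by uniform continuity. Thus vanishing delays behave differently both from zero delays and from delays bounded below. Theorem \ref{thm:heat} treats the stochastic heat equation with state-dependent delays and spatial shifts in the noise coefficient. Without delays and shifts, the scalar heat equation was recently solved by Han \cite{Han}, by a coupling method.

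The proof follows the scheme of Bass and Perkins \cite{BP}. One expands the expectation of a test function to first order around a Gaussian process, and shows that the remainder contracts the distance between two solutions. Menozzi \cite{Men} and Frikha and Li \cite{FL} carried this scheme over to coefficients depending on integrals, the maximum or the local time of the path. In those cases a finite-dimensional process carries all the relevant information. This is not so for \eqref{sdde}: each expansion makes the test function depend on further values of the path. An expansion that adds observations at each step also appears in \cite{Han}, where it is stopped at a finite depth. Here we need estimates valid for any number of observations, taken at times that depend on earlier observations.

We obtain them from three ingredients. First, the coefficient is written exactly as a mixture of functionals that read the path a bounded number of times, each time with a Gaussian error. Once the results of the readings are fixed, their times are fixed too, and the likelihood is a Gaussian function of the path. Second, derivatives of Gaussian densities are measured in an $L^1$ norm of Bargmann--Fock type. In this norm the time singularity of the expansion is controlled by an arbitrarily small power of a determinant, and H\"older continuity compensates for that power. Third, a Gaussian barrier bounds expectations under an unknown solution by a Gaussian density, in which the readings can be integrated out one at a time.

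\subsection*{Notations}
We write $g_Q$ for the centred Gaussian density with covariance matrix $Q$, and $g_v=g_{vI}$ for $v>0$. For a polynomial $p$, $p(\partial)$ is the associated differential operator. We put $y_{<j}=(y_1,\dots,y_{j-1})$. Vectors and matrices carry the Euclidean norm $|\cdot|$, and $\zeta^*$ is the conjugate transpose of $\zeta$. On symmetric $d\times d$ matrices, $\pi_\eps$ is the nearest-point projection onto the closed ball of radius $\eps$; it is $1$-Lipschitz. The H\"older seminorm is $[\psi]_\gamma$, and $\|\psi\|_\gamma=\|\psi\|_\infty+[\psi]_\gamma$.

\section{Abstract framework}

\subsection{Setting and assumptions}

We follow the whole path that the solution would take if the forcing were switched off at time $t$. This is a familiar way to recover the Markov property; see for instance \cite{VZ}.

Let $E$ be a Polish space with a finite measure $dz$, and let $\Xi$ be a compact subset of a Euclidean space. Let $K_\xi(t,z)$ be a real Borel function of $(\xi,t,z)\in\Xi\times[0,T]\times E$. We assume:
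\begin{itemize}
\item[\bf(K)] The map $\xi\mapsto K_\xi$ is $\kappa$-H\"older from $\Xi$ to $L^2([0,T]\times E)$, for some $\kappa\in(0,1]$.
\end{itemize}
Fix $0<\gamma<\gamma'<\kappa$, and let $\C$ be the closure of $C^{\gamma'}(\Xi,\R^d)$ for the norm $\|\cdot\|_\gamma$. It is a separable Banach space. For $\phi\in\C$, consider
\begin{equation}\label{eq}
Z_t(\xi)=\phi(\xi)+\int_0^t\!\!\int_E K_\xi(u,z)\big\{b(u,z,Z_u)\,dz\,du+\sigma(u,z,Z_u)\,W(du,dz)\big\},\qquad \xi\in\Xi .
\end{equation}
Here $W$ is a $d$-dimensional white noise on $[0,T]\times E$. The coefficients $b$ and $\sigma$ are bounded Borel functions on $[0,T]\times E\times\C$, with values in $\R^d$ and $\R^{d\times d}$. Solutions are adapted continuous $\C$-valued processes. We put $a=\sigma\sigma^\top$.

Let $\Phi$ be a functional of maps $\psi$ from a metric space to $\R^q$, with values in the symmetric $d\times d$ matrices. We say that $\Phi$ is \emph{of class $(k,\eta,L)$} if
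\[
\Phi(\psi)=A(y_1,\dots,y_k),\qquad\text{where } y_j=\psi\big(\xi_j(y_{<j})\big),
\]
and the maps $A$ and $\xi_j$ are $\eta$-H\"older with constant $L$. Thus $\Phi$ reads $\psi$ at $k$ points, each chosen in view of the earlier readings. Our other assumptions are:
\begin{itemize}
\item[\bf(UE)] $\lambda^{-1}I\le a\le\lambda I$ for some $\lambda\ge1$.
\item[\bf(H)] There are $k\ge1$, $\eta\in(0,1]$ and $L\ge1$ such that each $a(t,z,\cdot)$ is of class $(k,\eta,L)$, with $A$ and $\xi_j$ jointly Borel in $(t,z,y)$.
\end{itemize}

\begin{theorem}\label{thm:main}
Under {\bf(K)}, {\bf(UE)} and {\bf(H)}, equation \eqref{eq} has a weak solution for every $\phi\in\C$, and its law is unique.
\end{theorem}

We say that a continuous $\C$-valued process $Z$ solves the martingale problem $\mathrm{MP}(K,a,\phi)$ if $Z_0=\phi$ and the processes $Z(\xi)$ are martingales with
\[
\langle Z(\xi),Z(\xi')\rangle_t=\int_0^t\!\!\int_E K_\xi(u,z)K_{\xi'}(u,z)\,a(u,z,Z_u)\,dz\,du .
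\]
Starting at a later time $s$ amounts to replacing $K$ by $K1_{(s,T]}$.

Let $\Phi$ be of class $(k,\eta,L)$ and $[\psi]_\gamma\le R$. The readings of $\psi$ and of another map $\psi'$ satisfy
\[
|y_j-y'_j|\le\|\psi-\psi'\|_\infty+RL^\gamma|y_{<j}-y'_{<j}|^{\eta\gamma}.
\]
Hence, with $\alpha=(\eta\gamma)^k$ and $C=C(k,\eta,\gamma,L,R)$,
\begin{equation}\label{stab}
|\Phi(\psi)-\Phi(\psi')|\le C\|\psi-\psi'\|_\infty^\alpha\qquad\text{if }\|\psi-\psi'\|_\infty\le1 .
\end{equation}
In particular, $a(t,z,\cdot)$ is continuous on $\C$.

\subsection{Decomposition of the coefficient}

A \emph{Gaussian mixture of order $n$} is a functional of the form
\begin{equation}\label{mix}
\Phi(\psi)=\int_\Omega\mu(d\omega)\int_{\R^{nq}}f(\omega,y)\prod_{j=1}^n g_{v_j(\omega)}\Big(\psi\big(x_j(\omega,y_{<j})\big)-y_j\Big)\,dy .
\end{equation}
Here $\mu$ is $\sigma$-finite, $0<v_j\le1$, $f$ takes symmetric values, and all the maps are measurable. We say that its \emph{$\theta$-cost is at most $c$} if
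\[
|f(\omega,y)|\le\bar f(\omega)\qquad\text{and}\qquad\int_\Omega\bar f(\omega)\prod_{j=1}^nv_j(\omega)^{-\theta}\,\mu(d\omega)\le c .
\]
The product in \eqref{mix} is a probability density in $y$, as one sees by integrating $y_n$ first, then $y_{n-1}$, and so on. Therefore $|\Phi|\le c$. By Scheff\'e's lemma and dominated convergence, $\Phi$ is continuous for the supremum norm.

\begin{lem}\label{lem:mix}
Fix $k\ge0$, $q\ge1$, $\eta,\gamma\in(0,1]$ and $L,R\ge1$. There are $\theta,\delta\in(0,1)$ and $C<\infty$ with the following property. For every $\Phi$ of class $(k,\eta,L)$ and every $\eps\in[0,L]$, there is a Gaussian mixture $\widetilde\Phi$ of order $2^k-1$ and $\theta$-cost at most $C\eps^\delta$ such that
\[
\widetilde\Phi(\psi)=\pi_\eps\Phi(\psi)\qquad\text{whenever }[\psi]_\gamma\le R .
\]
The data $(\Omega,\mu,v_j)$ do not depend on $\Phi$ or $\eps$, and $\bar f$ does not depend on $\Phi$. The maps $f,\bar f,x_j$ are measurable in $\eps$ and in any parameter on which $A$ and $\xi_j$ depend measurably.
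\end{lem}

\begin{proof}
We use induction on $k$. For $k=0$, let $\Omega$ be a point, $f=\pi_\eps A$ and $\bar f=\eps$.

Let $k\ge1$. Write $\Psi(x,\psi)$ for the value of $\Phi$ when the first reading is replaced by $x\in\R^q$. Then $\Phi(\psi)=\Psi(\psi(\xi_1),\psi)$, and $\Psi(x,\cdot)$ is of class $(k-1,\eta,L)$. Suppose that $[\psi]_\gamma\le R$ and put $B(x)=\pi_\eps\Psi(x,\psi)$. The recursion that gave \eqref{stab} also gives
\begin{equation}\label{Bholder}
|B(x)-B(x')|\le 2\eps\wedge C|x-x'|^\alpha,\qquad x,x'\in\R^q .
\end{equation}
We apply Calder\'on's formula for the heat kernel. Since $\frac{d}{dv}g_{2v}*B=g_v*\Delta(g_v*B)$, and $\int(q-|h|^2)g_1(h)\,dh=0$, it reads
\begin{equation}\label{calderon}
\begin{split}
B(x)={}&\int g_1(x-y)B(y)\,dy\\
&+\int_0^{1/2}\frac{dv}{v}\int(q-|h|^2)\,g_1(h)\,dh\int g_v(x-y)\big[B(y+\sqrt v\,h)-B(y)\big]\,dy .
\end{split}
\end{equation}
The integrals converge absolutely by \eqref{Bholder}. We take $x=\psi(\xi_1)$.

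For fixed $(v,h,y)$, both $B(y)$ and $B(y+\sqrt v\,h)-B(y)$ are functionals of class $(k-1,\eta,2L)$ of the $\R^{2q}$-valued map $\bar\psi(\xi,\xi')=(\psi(\xi),\psi(\xi'))$. Indeed, the two sequences of readings can be run in parallel. We have $[\bar\psi]_\gamma\le2R$. At $\bar\psi$, these functionals are bounded by $\eps$ and by
\[
\eps(v,h):=2\eps\wedge C|\sqrt v\,h|^\alpha\le C\eps^{1/2}|\sqrt v\,h|^{\alpha/2},
\]
respectively, so projecting at these levels does not change them. The induction hypothesis for $(k-1,2q,2L,2R)$, with constants $\theta',\delta',C'$, represents them as Gaussian mixtures.

Each Gaussian factor on $\R^{2q}$ splits into two factors on $\R^q$ with the same variance. Inserting these mixtures into \eqref{calderon} therefore gives a mixture of order $1+2(2^{k-1}-1)=2^k-1$. For $\theta\le\theta'/2$, its $\theta$-cost is at most
\[
C'\eps^{\delta'}+C'\int_0^{1/2}\frac{dv}{v^{1+\theta}}\int\big|q-|h|^2\big|\,g_1(h)\,\eps(v,h)^{\delta'}dh .
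\]
This is at most $C\eps^{\delta'/2}$ if also $\theta<\alpha\delta'/4$. The construction is explicit, and the assertions on dependence and measurability pass from $k-1$ to $k$.
\end{proof}

\subsection{The perturbation argument}

For a positive definite $D\times D$ matrix $Q$, let $\EE_Q$ denote expectation for a vector $\zeta\in\mathbb C^D$ with density
\[
(4\pi)^{-D}\det Q\;e^{-\zeta^*Q\zeta/4}.
\]
Its real and imaginary parts are independent with covariance $2Q^{-1}$. For a polynomial $p$ in $D$ variables, put
\[
\N(p,Q)=\EE_Q|p(\zeta)| .
\]
The properties of this norm that we need are proved in Lemma \ref{lem:fock}.

\begin{prop}\label{prop}
Fix $n\ge1$ and $\theta\in(0,1)$, and put
\[
\vartheta=\frac\theta d,\qquad C_0=1+\lambda\sup_\xi\|K_\xi\|_{L^2}^2,\qquad \eps_*=\frac{\vartheta}{4\lambda(3C_0)^{nd}} .
\]
Let $a_0(t,z)$ be Borel and satisfy {\bf(UE)}. Let $a(t,z,\psi)=a_0(t,z)+\Phi_{t,z}(\psi)$ be Borel, where each $\Phi_{t,z}$ is a Gaussian mixture of order $n$ and $\theta$-cost at most $\eps_*$. Then $\mathrm{MP}(K,a,\phi)$ has at most one solution in law.
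\end{prop}

\begin{proof}
\emph{Step 1: test functions.} For $x=(\xi,s)\in\Xi\times[0,T]$, put $Z_u(x)=Z_{u\wedge s}(\xi)$ and $K_x=K_\xi1_{[0,s]}$. We identify $\xi$ with $(\xi,T)$.

A \emph{test} is a list $\s=(t,x,y,Q,p)$. It consists of a time $t\in[0,T]$, points $x_1,\dots,x_N\in\Xi\times[0,T]$, a vector $y\in\R^D$ with $D=Nd$, a positive definite $D\times D$ matrix $Q$, and a real polynomial $p$ in $D$ variables. The number $N$ is arbitrary. Let $G(u,z)$ be the $D\times d$ matrix with blocks $K_{x_j}(u,z)\,a_0(u,z)^{1/2}$, and set
\[
m_u=\big(Z_u(x_j)-y_j\big)_{j\le N},\qquad \Gamma_u=\int_EGG^\top(u,z)\,dz,\qquad Q_u=Q+\int_u^t\Gamma_s\,ds .
\]
The vector $m_0$ is deterministic. To $\s$ we attach a random variable and a weight,
\[
F_\s=\big[p(\partial)g_Q\big](m_t),\qquad
w(\s)=3^D\,\N(p,Q)\Big(\frac{\det Q_0}{\det Q}\Big)^{\vartheta}g_{2Q_0}(m_0).
\]
Under any solution, $m$ is a martingale with
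\[
\frac{d\langle m\rangle_u}{du}=\int_EG(I+\beta)G^\top dz,\qquad \beta=a_0^{-1/2}\,\Phi_{u,z}(Z_u)\,a_0^{-1/2}.
\]
The operator norm of $\beta$ is at most $\lambda\eps_*\le\vartheta$. Lemmas \ref{lem:fock}(a) and \ref{lem:barrier}, together with $2^{3/2}\le3$, give
\begin{equation}\label{apriori}
\E|F_\s|\le w(\s).
\end{equation}

\emph{Step 2: first-order expansion.} We apply It\^o's formula to $[p(\partial)g_{Q_u}](m_u)$, whose derivatives in space are bounded because $Q_u\ge Q$. The time derivative cancels the part of the bracket that does not contain $\beta$. Hence
\[
\E F_\s=\big[p(\partial)g_{Q_0}\big](m_0)+\frac12\int_0^t\!\!\int_E\E\Big[\tr\big(G\beta G^\top\nabla^2\big)\,p(\partial)g_{Q_u}(m_u)\Big]dz\,du .
\]
Now insert the representation \eqref{mix} of $\Phi_{u,z}$, writing its variables as $(\omega,y')$ and its points as $x'_j=x'_j(\omega,y'_{<j})$. Define a new test
\[
\s'=\big(u,\,(x,x'),\,(y,y'),\,Q',\,p'\big),\qquad Q'=Q_u\oplus v_1I\oplus\dots\oplus v_nI,
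\]
\[
p'(\zeta,\zeta')=\tfrac12\,p(\zeta)\,(G^\top\zeta)^\top a_0^{-1/2}f(\omega,y')\,a_0^{-1/2}(G^\top\zeta),
\]
where $G$ and $a_0$ are evaluated at $(u,z)$. For fixed $(u,z)$, Fubini's theorem applies because $\int\bar f\,d\mu<\infty$. We obtain
\begin{equation}\label{expansion}
\E F_\s=\big[p(\partial)g_{Q_0}\big](m_0)+\int_0^tdu\int_Edz\int_\Omega\mu(d\omega)\int_{\R^{nd}}dy'\;\E F_{\s'} .
\end{equation}

\emph{Step 3: the total weight of the new tests.} Primes refer to the objects attached to $\s'$. We estimate the three factors of $w(\s')$.

Since $Q'$ is block diagonal and $p'$ does not involve $\zeta'$,
\[
\N(p',Q')\le\frac\lambda2\,\bar f(\omega)\,\EE_{Q_u}\big[|G^\top\zeta|^2\,|p(\zeta)|\big].
\]

The upper left $D\times D$ block of $Q'_0$ is $Q_0$, and its other diagonal entries are at most $C_0$. The inequalities of Fischer and Hadamard give $\det Q'_0\le C_0^{nd}\det Q_0$. As $\det Q'=\det Q_u\prod_jv_j^d$,
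\[
\Big(\frac{\det Q'_0}{\det Q'}\Big)^\vartheta\le C_0^{nd}\Big(\frac{\det Q_0}{\det Q_u}\Big)^\vartheta\prod_{j=1}^nv_j^{-\theta}.
\]

Neither of these two bounds depends on $y'$. The last factor satisfies
\[
\int_{\R^{nd}}g_{2Q'_0}(m'_0)\,dy'=g_{2Q_0}(m_0).
\]
To see this, note that no point $x'_j$ depends on $y'_n$, so neither does $Q'_0$. Integrating in $y'_n$ gives the marginal Gaussian density, in which $x'_n$ no longer appears. The remaining points do not depend on $y'_{n-1}$, and we continue in the same way.

We combine the three estimates and integrate in $\omega$ and $z$, using $\int_E|G^\top\zeta|^2dz=\zeta^*\Gamma_u\zeta$. By Lemma \ref{lem:fock}(b),
\begin{equation}\label{smoothing}
\begin{split}
\int_0^t du&\int_E dz\int_\Omega\mu(d\omega)\int_{\R^{nd}}dy'\;w(\s')\\
&\le 3^D(3C_0)^{nd}\,\frac{\lambda\eps_*}2\,g_{2Q_0}(m_0)\int_0^t\EE_{Q_u}\big[\zeta^*\Gamma_u\zeta\,|p(\zeta)|\big]\Big(\frac{\det Q_0}{\det Q_u}\Big)^\vartheta du\\
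&\le\frac{2\lambda\eps_*(3C_0)^{nd}}{\vartheta}\,w(\s)=\frac12\,w(\s).
\end{split}
\end{equation}

\emph{Step 4: contraction.} Let $\PP_1$ and $\PP_2$ be two solutions. Let $\Theta$ be the least constant such that
\[
|\E_1F_\s-\E_2F_\s|\le\Theta\,w(\s)\qquad\text{for all tests }\s .
\]
By \eqref{apriori}, $\Theta\le2$. The first term in \eqref{expansion} is the same for both solutions, so \eqref{smoothing} gives $\Theta\le\Theta/2$. Thus $\Theta=0$.

Take $t=T$, $p=1$ and $Q=I$, and let $y$ vary. The laws of $(Z_{s_j}(\xi_j))_{j\le N}$ under $\PP_1$ and $\PP_2$ then have the same convolution with $g_I$, so they coincide. Hence $\PP_1=\PP_2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\emph{Step 1: local uniqueness.} By Lemma \ref{lem:exist}, $\mathrm{MP}(K,a,\phi)$ has a solution. Fix $R>1\vee\|\phi\|_\gamma$. Let $\theta,\delta,C$ be given by Lemma \ref{lem:mix} with $q=d$, and let $\eps_*$ be as in Proposition \ref{prop} with $n=2^k-1$. Choose $\eps\in(0,1]$ with $C\eps^\delta\le\eps_*$.

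By \eqref{stab} there is $\eps'>0$ such that, for every $\psi_0\in\C$ with $\|\psi_0\|_\gamma<R$,
\[
|a(t,z,\psi)-a(t,z,\psi_0)|\le\eps\quad\text{on the open set}\quad U(\psi_0)=\{\psi\in\C:\|\psi\|_\gamma<R,\ \|\psi-\psi_0\|_\infty<\eps'\}.
\]
Put $a_0(t,z)=a(t,z,\psi_0)$, and apply Lemma \ref{lem:mix} to $\Phi_{t,z}=a(t,z,\cdot)-a_0(t,z)$. The coefficient $\tilde a=a_0+\widetilde\Phi$ is bounded, Borel, positive definite and continuous in $\psi$. It equals $a$ on $U(\psi_0)$.

For each $s$, Proposition \ref{prop} gives uniqueness for $\mathrm{MP}(K1_{(s,T]},\tilde a,\psi_0)$. By Lemma \ref{lem:exist}(b), all solutions of $\mathrm{MP}(K1_{(s,T]},a,\psi_0)$ therefore have the same law when stopped on leaving $U(\psi_0)$.

\emph{Step 2: global uniqueness.} Let $\rho$ be the first time at which $\|Z_t\|_\gamma\ge R$, capped at $T$. Put $\rho_0=0$, and let $\rho_{i+1}$ be the first time after $\rho_i$ at which $Z$ leaves $U(Z_{\rho_i})$, capped at $\rho$. Under a regular conditional probability given the past at $\rho_i$, the process $Z_{\cdot\vee\rho_i}$ almost surely solves $\mathrm{MP}(K1_{(\rho_i,T]},a,Z_{\rho_i})$. This is the usual restart property \cite[Ch.~6]{SV}; it suffices to check it for $\xi$ in a countable dense set.

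By Step 1 and induction, any two solutions have the same law up to $\rho_i$, for every $i$. The paths are continuous and $\eps'$ is fixed, so $\rho_i=\rho$ for large $i$. Letting $R\to\infty$ gives uniqueness for $\mathrm{MP}(K,a,\phi)$.

\emph{Step 3: the noise and the drift.} We may assume that the $K_\xi$ span a dense subspace of $L^2([0,T]\times E)$. Indeed, let $(e_i)$ be an orthonormal basis. Add to $\Xi$ a disjoint segment on which $\phi=0$ and along which $K$ describes a Lipschitz curve through the points $2^{-i}e_i$. The coefficients ignore the new points, and every solution extends to them by \eqref{eq} and Lemma \ref{lem:exist}(a).

If $Z$ solves $\mathrm{MP}(K,a,\phi)$, the map $K_\xi\mapsto Z(\xi)-\phi(\xi)$ now extends, by linearity and $L^2$ continuity, to a martingale measure $M$ with covariance $a\,dz\,dt$. Then $W=\sigma^{-1}\cdot M$ is a white noise, and $(Z,W)$ solves \eqref{eq} with $b=0$. Conversely, every solution with $b=0$ solves the martingale problem, and its noise is recovered from $Z$ in this way. So for $b=0$ a weak solution exists, and the joint law of $(Z,W)$ is unique. Since $\sigma^{-1}b$ is bounded and $E$ has finite measure, Girsanov's theorem extends existence and uniqueness in law to general $b$. \qed

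\section{Two examples and a counterexample}

\subsection{Differential equations with state-dependent delays}

We write \eqref{sdde} precisely as
\begin{equation}\label{sdde2}
dX_t=b(t,X)\,dt+\sigma(t,Y^0_t,\dots,Y^k_t)\,dW_t,\qquad Y^0_t=X_t,\qquad Y^j_t=X_{t-\tau_j(t,Y^0_t,\dots,Y^{j-1}_t)} .
\end{equation}
The drift is a bounded Borel function of $t$ and of the restriction of $X$ to $[-r,t]$. The matrix $\sigma$ and the delays $\tau_j$, with values in $[0,r]$, are Borel. We assume:
\begin{itemize}
\item[\bf(D)] The matrix $a=\sigma\sigma^\top$ satisfies {\bf(UE)}. For some $\eta\in(0,1]$, the functions $a,\tau_1,\dots,\tau_k$ are $\eta$-H\"older in the $Y$ variables, uniformly in $t$.
\end{itemize}
No lower bound on the delays and no regularity in time is required.

\begin{theorem}\label{thm:sdde}
Assume {\bf(D)}, and let $\varphi$ be H\"older continuous of some positive order. Then \eqref{sdde2} has a weak solution with initial segment $\varphi$, and its law is unique.
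\end{theorem}

\begin{proof}
Let $E$ be a point of mass one, $\Xi=[-r,T]$, $K_\xi(u)=1_{\{u\le\xi\}}$ and $\phi(\xi)=\varphi(\xi\wedge0)$. Then {\bf(K)} holds with $\kappa=1/2$, and $\phi\in\C$ if $\gamma'$ is small enough. Assumption {\bf(H)} holds with $k+1$ readings, at the points $t$ and $t-\tau_j$. The relations $Z_t(\xi)=X_{t\wedge\xi}$ and $X=Z_T$ identify the solutions of \eqref{sdde2} with those of \eqref{eq}. Apply Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
The kernel $K_\xi(u)=(\xi-u)^{H-1/2}1_{\{u<\xi\}}$, with $0<H<1$, satisfies {\bf(K)} with $\kappa=H$. It gives the same theorem for fractional Volterra equations with state-dependent delays. In \eqref{sdde2}, one may also add to $\Xi$ a second interval carrying the kernels $(\xi-u)^+$. The corresponding readings are the integrals $\int_{-r}^\xi X_u\,du$. Hence $\sigma$ and the delays may also depend on integrals of $X$ over state-dependent windows.
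\end{remark}

\subsection{Heat equations with state-dependent delays and shifts}

On the circle $\mathbb T$, consider the $\R^d$-valued equation
\begin{equation}\label{she}
\partial_tu=\tfrac12\partial_x^2u+b(t,x,u)+\sigma(t,x,Y^0,\dots,Y^k)\,\dot W,\qquad Y^0=u(t,x),\qquad Y^j=u(t-\tau_j,\chi_j),
\end{equation}
driven by space-time white noise, with $u=\varphi$ on $[-r,0]\times\mathbb T$. The delay $\tau_j\in[0,r]$ and the position $\chi_j\in\mathbb T$ are Borel functions of $(t,x,Y^0,\dots,Y^{j-1})$. The drift is a bounded Borel function of $(t,x)$ and of $u$ up to time $t$.

\begin{theorem}\label{thm:heat}
Suppose that $\sigma$ is Borel and that $\sigma\sigma^\top$ satisfies {\bf(UE)}. Suppose that $\sigma\sigma^\top$, the $\tau_j$ and the $\chi_j$ are H\"older continuous in the $Y$ variables, uniformly in $(t,x)$, and that $\varphi$ is H\"older continuous. Then \eqref{she} has a continuous mild solution in the probabilistically weak sense, and its law is unique.
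\end{theorem}

\begin{proof}
Let $P_t$ be the heat kernel of $\mathbb T$. Take $E=\mathbb T$, $\Xi=[-r,T]\times\mathbb T$ and $K_{(t,x)}(s,z)=1_{\{s<t\}}P_{t-s}(x-z)$. The classical estimates \cite{Wal} give {\bf(K)} with $\kappa=1/4$. Let $\phi=\varphi$ for $t\le0$, and $\phi(t,\cdot)=P_t*\varphi(0,\cdot)$ for $t>0$; this function is H\"older continuous.

Given a mild solution $u$, define $Z$ by the right-hand side of \eqref{eq}, with the coefficients evaluated along $u$. By Lemma \ref{lem:exist}(a), $Z$ has a continuous $\C$-valued version. Since $Z_t=u$ on $[-r,t]\times\mathbb T$, it solves \eqref{eq}. Conversely, if $Z$ solves \eqref{eq}, then $u=Z_T$ is a mild solution. Apply Theorem \ref{thm:main}.
\end{proof}

For $k=0$, $d=1$ and $\sigma$ depending on $u(t,x)$ only, this is essentially the theorem of \cite{Han}, which also allows $L^2$ initial data.

\subsection{Continuity is not enough}

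The next theorem shows that the H\"older assumption on $a$ in Theorem \ref{thm:sdde} cannot be dropped. Its proof is in the Appendix. It combines the mechanism behind the singular transition probabilities of Fabes and Kenig \cite{FK} with a chain of times decreasing to zero, as in Tsirelson's example \cite{Tsi}.

\begin{theorem}\label{thm:counter}
There are a Lipschitz function $\tau$ on $[0,1]$, with $\tau(0)=0$ and $0<\tau(t)<t$ for $t>0$, and a uniformly continuous function $a:[0,1]\times\R^2\to[\frac12,\frac32]$, smooth for $t>0$, such that the scalar equation
\begin{equation}\label{counter}
dX_t=\sqrt{a(t,X_t,X_{t-\tau(t)})}\,dW_t,\qquad X_0=0,
\end{equation}
has two weak solutions with different laws.
\end{theorem}

\section{Conclusion}

Uniformly elliptic equations with finitely many explicit state-dependent delays are weakly well posed for every positive H\"older exponent, whether or not the delays vanish. This fails for merely continuous coefficients. We have not determined the critical modulus of continuity between these two regimes, and we make no claim about pathwise uniqueness. Delays defined by an implicit equation or by a nonlinear integral threshold are not covered, since they are not computed from a bounded number of readings.

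\section{Appendix}

\subsection{Proof of Theorem \ref{thm:counter}}

We first show that an arbitrarily small perturbation of the coefficient can record a sign in the terminal position.

\begin{lem}\label{lem:write}
Let $\eps\in(0,\frac12]$, $\delta>0$ and $t'<t''$. There are smooth functions $c(t,x)$ and $S(x)$, with values in $[-1,1]$ and bounded derivatives, such that $c$ vanishes for $t$ near $t'$ and $t''$ and the following holds. If $s\in\{-1,1\}$ and $dX_t=\sqrt{1+s\eps\,c(t,X_t)}\,dW_t$ on $[t',t'']$, with any starting point, then
\[
\PP\big(sS(X_{t''})\ge\eps/80\big)\ge1-\delta .
\]
\end{lem}

\begin{proof}
Choose $B\ge4$ with $e^{-B/2}\le\eps/200$. For large integers $M$ and $N$, put
\[
u_j=t''-(t''-t')M^{-j}\quad(0\le j\le N),\qquad \nu_j^2=\frac{B}{u_j-u_{j-1}}\quad(1\le j\le N).
\]
Let $\chi_j$ be smooth with values in $[0,1]$, supported in $(u_{j-1},u_j)$, and equal to $1$ on $I_j=[u_j-2\nu_j^{-2},u_j-\nu_j^{-2}]$. Set
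\[
c(t,x)=\sum_{j=1}^N\chi_j(t)\cos(\nu_jx),\qquad S(x)=-\frac1N\sum_{j=1}^N\cos(\nu_jx).
\]
Let $\E^j$ be the conditional expectation given the past at $u_{j-1}$. For $\nu>0$ and $u\in[u_{j-1},u_j]$, It\^o's formula gives
\[
\E^j\cos(\nu X_u)=e^{-\nu^2(u-u_{j-1})/2}\cos(\nu X_{u_{j-1}})-\frac{s\eps\nu^2}2\int_{u_{j-1}}^ue^{-\nu^2(u-t)/2}\chi_j(t)\,\E^j\big[\cos(\nu_jX_t)\cos(\nu X_t)\big]dt .
\]
For $\nu=2\nu_j$ and $u\in I_j$, this yields $|\E^j\cos(2\nu_jX_u)|\le e^{-4}+\eps\le2/3$. Hence $\E^j\cos^2(\nu_jX_u)\ge1/6$ on $I_j$. For $\nu=\nu_j$ and $u=u_j$, the integrand is nonnegative, and we obtain
\[
-s\,\E^j\cos(\nu_jX_{u_j})\ge\frac{\eps}{12e}-e^{-B/2}\ge\frac\eps{40}.
\]
The variables $\cos(\nu_jX_{u_j})-\E^j\cos(\nu_jX_{u_j})$ are orthogonal, with variance at most $1$. Moreover,
\[
\E\big|\cos(\nu_jX_{t''})-\cos(\nu_jX_{u_j})\big|\le\nu_j\sqrt{2(t''-u_j)}=\sqrt{2B/(M-1)} .
\]
Therefore $\E\big(\eps/40-sS(X_{t''})\big)^+\le N^{-1/2}+\sqrt{2B/(M-1)}$. This is at most $\delta\eps/80$ for large $M$ and $N$, and Markov's inequality concludes the proof.
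\end{proof}

For $n\ge0$, put $t_n=2^{-n}$, $J_n=[\frac34t_n,t_n]$, $\eps_n=2^{-n-1}$ and $\delta_n=2^{-n-3}$. Let $c_n$ and $S_n$ be given by Lemma \ref{lem:write} for $(\eps_n,\delta_n,J_n)$. Choose smooth $f_n:\R\to[-1,1]$, with bounded derivatives, such that $f_n(y)=\pm1$ whenever $\pm S_n(y)\ge\eps_n/80$. For $t\in J_n$, define
\[
t-\tau(t)=t_{n+1},\qquad a(t,x,y)=1+\eps_n\,f_{n+1}(y)\,c_n(t,x).
\]
Between the intervals $J_n$, let $\tau$ be linear and $a=1$. Finally put $\tau(0)=0$ and $a(0,\cdot,\cdot)=1$. Since $\eps_n\to0$, these functions have the stated regularity.

For $s=\pm1$, let $X^{n,s}$ be a Brownian motion up to time $\frac34t_n$. On $J_n$ let it have the squared diffusion coefficient $1+s\eps_nc_n$, and after $t_n$ let it solve \eqref{counter}, which can be done by steps. On the event $\{sS_{i+1}(X^{n,s}_{t_{i+1}})\ge\eps_{i+1}/80\}$, with $i<n$, the squared diffusion coefficient on $J_i$ is $1+s\eps_ic_i$. Applying Lemma \ref{lem:write} conditionally on $J_n,J_{n-1},\dots,J_0$ in turn, we get
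\[
\PP\big(sS_0(X^{n,s}_1)\ge\eps_0/80\big)\ge1-\sum_{i\ge0}\delta_i=\frac34 .
\]
The laws of $X^{n,s}$ are tight. Since $a$ and $\tau$ are continuous, every limit point as $n\to\infty$ is a weak solution of \eqref{counter}. The event above is closed, so it has probability at least $3/4$ under the limit. The events for $s=1$ and $s=-1$ are disjoint, so the two limit laws differ. \qed

\subsection{Technical lemmas}

In the next two lemmas, $Q$ is a positive definite $D\times D$ matrix and $\vartheta\in(0,1)$. The function $\Gamma$ is deterministic and integrable, with values in the nonnegative definite matrices, and $Q_u=Q+\int_u^t\Gamma_s\,ds$.

\begin{lem}\label{lem:fock}
For every polynomial $p$ in $D$ variables:
\begin{itemize}
\item[(a)] $|p(\partial)g_Q(x)|\le2^D\N(p,Q)\,g_{2Q}(x)$ for all $x\in\R^D$;
\item[(b)] $\displaystyle\int_0^t\EE_{Q_u}\big[\zeta^*\Gamma_u\zeta\,|p(\zeta)|\big](\det Q_u)^{-\vartheta}du\le\frac4\vartheta\,\N(p,Q)(\det Q)^{-\vartheta}$.
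\end{itemize}
\end{lem}

\begin{proof}
(a) By a linear change of variables we may take $Q=I$. For $\zeta_0\in\mathbb C^D$, the function $\zeta\mapsto p(\zeta_0+\zeta)e^{-\zeta_0^*\zeta/2}$ is entire, so its mean under $\EE_I$ is $p(\zeta_0)$. Taking moduli and completing the square gives
\[
|p(\zeta_0)|\le e^{|\zeta_0|^2/4}\,\N(p,I).
\]
Let $Y$ be a standard Gaussian vector in $\R^D$. The identity $g_I(x+h)=g_I(x)\,\E e^{h\cdot(-x+iY)}$ shows that $p(\partial)g_I(x)=g_I(x)\,\E p(-x+iY)$. It remains to note that $\E e^{|Y|^2/4}=2^{D/2}$ and $g_I(x)e^{|x|^2/4}=2^{D/2}g_{2I}(x)$.

(b) Put $\N_u=\N(p,Q_u)$, $J_u=\frac14\EE_{Q_u}[\zeta^*\Gamma_u\zeta\,|p(\zeta)|]$ and $\ell_u=\tr(Q_u^{-1}\Gamma_u)=\frac14\EE_{Q_u}[\zeta^*\Gamma_u\zeta]$. We claim that
\begin{equation}\label{assoc}
J_u\ge\ell_u\N_u .
\end{equation}
By a real linear change of variables we may assume that $Q_u=I$ and that $\Gamma_u$ is diagonal. It then suffices to show that $|\zeta_i|^2$ and $|p(\zeta)|$ are nonnegatively correlated for each $i$. The modulus of a holomorphic function is subharmonic, so its circular means increase with the radius. Hence $\EE_I[\,|p(\zeta)|\mid|\zeta_i|\,]$ is a nondecreasing function of $|\zeta_i|$. Chebyshev's association inequality gives \eqref{assoc}.

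Differentiating the density of $\zeta$ gives $\frac d{du}\N_u=J_u-\ell_u\N_u$ for almost every $u$. Also $\frac d{du}\log\det Q_u=-\ell_u$. By \eqref{assoc},
\[
\frac d{du}\big[\N_u(\det Q_u)^{-\vartheta}\big]=\big[J_u-(1-\vartheta)\ell_u\N_u\big](\det Q_u)^{-\vartheta}\ge\vartheta J_u(\det Q_u)^{-\vartheta}.
\]
Integrate over $[0,t]$.
\end{proof}

The next lemma uses the classical Gaussian barrier for nondivergence parabolic operators.

\begin{lem}\label{lem:barrier}
Let $m$ be a continuous martingale in $\R^D$ with deterministic $m_0$. Suppose that $d\langle m\rangle_u=\Sigma_u\,du$, with $(1-\vartheta)\Gamma_u\le\Sigma_u\le(1+\vartheta)\Gamma_u$. Then
\[
\E\,g_{2Q}(m_t)\le2^{D/2}\Big(\frac{\det Q_0}{\det Q}\Big)^\vartheta g_{2Q_0}(m_0).
\]
\end{lem}

\begin{proof}
Put $S_u=2Q+(1+\vartheta)\int_u^t\Gamma_s\,ds$ and $R_u=(1+\vartheta)\Gamma_u-\Sigma_u$, so that $0\le R_u\le2\vartheta\Gamma_u$. We have $\nabla^2g_S\ge-S^{-1}g_S$ as matrices. By It\^o's formula, the drift of $g_{S_u}(m_u)$ is therefore
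\[
-\tfrac12\tr\big(R_u\nabla^2g_{S_u}(m_u)\big)\le\vartheta\tr(S_u^{-1}\Gamma_u)\,g_{S_u}(m_u).
\]
Since $\frac d{du}\log\det S_u=-(1+\vartheta)\tr(S_u^{-1}\Gamma_u)$, the bounded process $(\det S_u)^\vartheta g_{S_u}(m_u)$ is a supermartingale. Thus
\[
\E\,g_{2Q}(m_t)\le\Big(\frac{\det S_0}{\det 2Q}\Big)^\vartheta g_{S_0}(m_0).
\]
Finally $Q_0\le S_0\le2Q_0$, which gives $\det S_0\le\det2Q_0$ and $g_{S_0}\le2^{D/2}g_{2Q_0}$.
\end{proof}

\begin{lem}\label{lem:exist}
Assume {\bf(K)} and let $\phi\in\C$.
\begin{itemize}
\item[(a)] Let $Z(\xi)$, $\xi\in\Xi$, be continuous martingales started from $\phi(\xi)$, with brackets $\int\!\!\int K_\xi K_{\xi'}\,\hat a\,dz\,du$, where the adapted field $\hat a$ is bounded by a fixed constant. Then $Z$ has a continuous $\C$-valued version, and the laws of all such processes are tight on $C([0,T],\C)$. The same holds if a bounded drift is added as in \eqref{eq}.
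\item[(b)] Let $\tilde a$ be bounded, Borel, nonnegative definite and continuous in $\psi$. Then $\mathrm{MP}(K,\tilde a,\phi)$ has a solution. Suppose moreover that $a=\tilde a$ on an open set $U\subset\C$, and that $Z$ solves $\mathrm{MP}(K,a,\phi)$. Then there is a solution $\widetilde Z$ of $\mathrm{MP}(K,\tilde a,\phi)$ such that $Z$ and $\widetilde Z$, each stopped on leaving $U$, have the same law.
\end{itemize}
\end{lem}

\begin{proof}
(a) Put $V=Z-\phi$. The Burkholder--Davis--Gundy inequality gives, for every $p\ge2$,
\[
\E\sup_t|V_t(\xi)-V_t(\xi')|^p\le C_p|\xi-\xi'|^{\kappa p}.
\]
By Kolmogorov's criterion, the norm of $V$ in $C^{\gamma'}(\Xi,C([0,T]))$ has bounded moments. For each $\xi$, the increments of $\langle V(\xi)\rangle$ are dominated by those of a fixed continuous function, so the laws of $V(\xi)$ are tight. Ascoli's theorem and the inequality $\|\psi\|_\gamma\le C\|\psi\|_\infty^{1-\gamma/\gamma'}\|\psi\|_{\gamma'}^{\gamma/\gamma'}$ give the assertion. A bounded drift satisfies the same estimates by the Cauchy--Schwarz inequality.

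(b) Let $\rho$ be the exit time of $Z$ from $U$, capped at $T$. For the existence statement alone, take $\rho=0$ and $Z\equiv\phi$. With an independent white noise $W'$, define by steps
\[
Z^n_t(\xi)=Z_{t\wedge\rho}(\xi)+\int_{t\wedge\rho}^t\int_EK_\xi(u,z)\,\tilde a^{1/2}\big(u,z,Z^n_{(u-1/n)^+}\big)\,W'(du,dz).
\]
By (a), the triples $(Z_{\cdot\wedge\rho},\rho,Z^n)$ are tight. Let $(Z',\rho',\widetilde Z)$ be a limit in law along a subsequence.

The brackets of $Z^n$ have the density $\tilde a(u,z,Z^n_{u_n})$, with $|u_n-u|\le1/n$. By the continuity of $\tilde a$, dominated convergence and the uniform moment bounds, $\widetilde Z$ solves $\mathrm{MP}(K,\tilde a,\phi)$. The pair $(Z',\rho')$ has the law of $(Z_{\cdot\wedge\rho},\rho)$. The relation $\widetilde Z_{\cdot\wedge\rho'}=Z'$ defines a closed set, so it passes to the limit. Hence $\rho'$ is the exit time of $\widetilde Z$ from $U$, capped at $T$, and the stopped laws agree.
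\end{proof}

\end{document}
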